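\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\BC{{\mathbb{C}}}
\def\BN{{\mathbb{N}}}
\def\BZ{{\mathbb{Z}}}
\def\CF{{\mathcal{F}}}
\def\CH{{\mathcal{H}}}
\def\CS{{\mathcal{S}}}
\def\CV{{\mathcal{V}}}
\def\bn{{\boldsymbol{n}}}
\def\tQ{\tilde{Q}}
\def\tW{\tilde{W}}
\def\dalpha{\bar{\alpha}}
\def\GL{\mathrm{GL}}
\def\coha{\mathcal{A}^{T,\omega\textup{-nilp}}_{\tQ,\tW}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The shuffle model of the loop-nilpotent CoHA]{A short proof of the shuffle model for the loop-nilpotent cohomological Hall algebra}
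\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jindal and Negu\c{t} identified the loop-nilpotent cohomological Hall algebra of a tripled quiver with an algebra of symmetric polynomials cut out by divisibility conditions. We give a short proof of their theorem, over $\BZ$ and under a weaker hypothesis on the equivariant parameters. Each divisibility condition comes from a single affine subspace built out of companion matrices. One induction on Jordan types then yields both injectivity and surjectivity. The argument uses no generators and computes no shuffle products.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $Q$ be a finite quiver, with vertices $I$ and arrows $\Omega$. Its triple $\tQ$ has, besides the arrows $\alpha : i \to j$ of $Q$, their opposites $\dalpha : j \to i$ and a loop $\omega_i$ for each $i \in I$. Take a torus $T$ with characters $\hbar$ and $\{u_\alpha\}_{\alpha \in \Omega}$, written additively and regarded as linear elements of the polynomial ring $R = H_T(\mathrm{pt},\BZ)$. Let $T$ scale $\alpha, \dalpha, \omega_i$ with weights $-u_\alpha$, $u_\alpha - \hbar$, $\hbar$. This action preserves the potential
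$$
\tW = \sum_{\alpha : i \to j} \Big( \dalpha \alpha \omega_i - \omega_j \alpha \dalpha \Big).
$$
The loop-nilpotent cohomological Hall algebra (CoHA) is
\begin{equation}
\label{eqn:coha}
\coha = \bigoplus_{\bn \in \BN^I} H_{\GL_{\bn} \times T} \Big( \Rep^{\omega\textup{-nilp}}_{\bn}(\tQ), \, i_\omega^! \varphi_{\Tr \tW} \BZ \Big),
\end{equation}
where $\GL_{\bn} = \prod_i \GL_{n_i}(\BC)$ and $i_\omega$ is the inclusion of the representations with all $\omega_i$ nilpotent. We suppress the usual shift in cohomological degree.

\medskip

\noindent Jindal and Negu\c{t} \cite{JN2} described \eqref{eqn:coha} in terms of explicit polynomials, and applied this description to Coulomb branches, BPS Lie algebras and Kac polynomials. Our goal is a direct proof of the description.

\subsection{Shuffle algebras}
\label{sub:shuffle intro}

By \cite[Theorem 2]{KS}, the CoHA of $\tQ$ with zero potential is
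$$
\CV^+ = \bigoplus_{\bn \in \BN^I} \CV_{\bn}, \qquad \CV_{\bn} = H_{\GL_{\bn} \times T}(\mathrm{pt},\BZ) = R[z_{i1},\dots,z_{in_i}]^{\mathrm{sym}}_{i \in I},
$$
with a shuffle product as its multiplication. The theorem concerns the standard $R$-algebra homomorphism (see \cite{BD, D2})
\begin{equation}
\label{eqn:iota}
\iota : \coha \to \CV^+ .
\end{equation}
It forgets the support condition and then applies the natural map $\varphi_f \BZ \to \BZ_{f^{-1}(0)}$ for $f = \Tr \tW$. The cone $f^{-1}(0)$ is contractible, so its equivariant cohomology is $\CV_{\bn}$. Let $\CS^+ \subset \CV^+$ be given by the divisibility conditions of Definition \ref{def:shuffle}.

\begin{theorem}
\label{thm:main}
Suppose that
\begin{equation}
\label{eqn:assumption}
\hbar \neq 0 \qquad \text{and} \qquad u_\alpha \notin \BZ \hbar \ \text{ for every loop } \alpha \text{ of } Q.
\end{equation}
Then $\iota$ is injective with image $\CS^+$. Hence $\CS^+$ is a subalgebra of $\CV^+$, and
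$$
\iota : \coha \xrightarrow{\sim} \CS^+
$$
is an isomorphism of $R$-algebras.
\end{theorem}

\noindent This is \cite[Theorem 1.1]{JN2}, except that the hypothesis imposed there is stronger than \eqref{eqn:assumption}; we compare the two in Subsection \ref{sub:parameters}. For the $K$-theoretic version of the theorem, it was conjectured in \cite{JN1} that the stronger hypothesis is unnecessary.

\subsection{Euler classes}

The conditions defining $\CS^+$ are indexed by the Jordan types $P$ of the loops. They ask that a specialization $\Spec_P(E)$ be divisible by a product of linear forms $D_P$. Geometrically, $\Spec_P$ is restriction to the Jordan matrix of type $P$, and \eqref{eqn:coha} is the cohomology of a vector space $X$ with supports in a closed subset $Z$. The proof rests on three facts, which involve a second product $C_P$.

\medskip

\begin{itemize}[leftmargin=*]
\item Some affine subspace of $X$ with Euler class $D_P$ meets $Z$ only at the Jordan matrix. Therefore $\iota$ lands in $\CS^+$ (Proposition \ref{prop:slice}).

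\medskip

\item The normal bundle of the stratum of $Z$ of type $P$ has Euler class $C_P D_P$ (Proposition \ref{prop:strata}).

\medskip

\item If $E \in \CS^+$ is killed by the specializations larger than $P$, then $C_P D_P$ divides $\Spec_P(E)$ (Lemma \ref{lem:strings}).
\end{itemize}

\medskip

\noindent The last two facts match the graded pieces of a filtration on the CoHA with those of a filtration on $\CS^+$, and the five lemma finishes the proof.

\subsection{Relation to other work}

The proof in \cite{JN2} is adapted from the $K$-theoretic paper \cite{JN1}, which extends Negu\c{t}'s treatment of the Jordan quiver \cite{N}. It has four parts: $\iota$ is injective; its image lies in $\CS^+$ (this is where the stronger hypothesis is used); $\CS^+$ is closed under the shuffle product; and $\CS^+$ is generated by explicit elements of the image. The last two parts require specializing shuffle products and matching their linear factors through combinatorial identities. Here the second part takes one paragraph and needs no hypothesis, the third is a consequence of the theorem, and one induction replaces the first and the fourth. We neither use nor reprove the generation statement.

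\medskip

\noindent Several of our ingredients are borrowed. The filtration by specializations goes back to \cite{FHHSY}, and Lemma \ref{lem:strings} is the additive form of a step in the proof of \cite[Proposition 3.9]{N}. The idea of deriving wheel conditions by restricting to a small subspace is due to Zhao \cite{Z}, and it also underlies \cite[Proposition 2.2]{JN1}. Stratifying by Jordan type is a known route to freeness and injectivity results, see \cite{D2, COZZ, C}, and the use of normal Euler classes that are not zero divisors is the method of Atiyah and Bott \cite{AB}. Lemma \ref{lem:reduction} is an instance of dimensional reduction \cite[Appendix A]{D1}. What we add is a subspace that produces the whole of $D_P$ at once, and the use of the normal Euler classes to obtain surjectivity without generators.

\medskip

\noindent For related work on the side of Coulomb branches, see \cite{MW, BT}.

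\bigskip

\section{Shuffle algebras}

\noindent In this section we define $\CS^+$ and prove the one algebraic property of it that we need.

\subsection{Parameters}
\label{sub:parameters}

Condition \eqref{eqn:assumption} is called the geometric assumption in \cite{JN2}. The hypothesis of \cite[Theorem 1.1]{JN2}, denoted there by the Cyrillic soft sign, includes $\hbar \neq 0$ and the following requirement for all loops $\alpha,\beta$ of $Q$ and all integers $c < 0 \leq d$:
\begin{equation}
\label{eqn:soft}
p(u_\alpha + c \hbar) = q(u_\beta + d \hbar) \ \text{ with } p,q \in \BZ \quad \Longrightarrow \quad p = q = 0.
\end{equation}
Taking $(p,q) = (1,0)$ and $(0,1)$ shows that it implies \eqref{eqn:assumption}. The converse fails: if $Q$ has a loop and $\hbar = 2u_\alpha \neq 0$ for all $\alpha$, then \eqref{eqn:assumption} holds and \eqref{eqn:soft} does not.

\subsection{The integral shuffle algebra}

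An $I$-partition $P$ of $\bn$ is a partition of $n_i$ for each $i \in I$. We write $P_i$ for the set of parts of color $i$, and $k_a \geq 1$ for the size of a part $a \in P = \bigsqcup_i P_i$. Attach a variable $x_a$ to each part, and let
$$
\Lambda_P \subset R[x_a]_{a \in P}
$$
be the ring of polynomials invariant under permuting parts of equal color and size. The specialization
$$
\Spec_P : \CV_{\bn} \to \Lambda_P
$$
substitutes the strings $x_a, x_a + \hbar, \dots, x_a + (k_a-1)\hbar$, for $a \in P_i$, into the variables of color $i$. Define $D_P \in \Lambda_P$ by
\begin{equation}
\label{eqn:d}
D_P = \prod_{a \in P} \hbar^{k_a} k_a! \cdot \prod_{(\alpha : i \to j) \in \Omega} \ \prod_{a \in P_i, \, b \in P_j} \ \prod_{c \in \BZ} (x_b - x_a + c\hbar - u_\alpha)^{\chi_{k_a,k_b}(c)},
\end{equation}
where $\chi_{k,k'}(c) = \max(0,\min(k,k',c+k-1,k'-c))$.

\begin{definition}[{\cite[Definition 2.3]{JN2}}]
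\label{def:shuffle}
Set $\CS^+ = \bigoplus_{\bn} \CS_{\bn}$, where $\CS_{\bn}$ consists of those $E \in \CV_{\bn}$ such that $D_P$ divides $\Spec_P(E)$ for every $I$-partition $P$ of $\bn$.
\end{definition}

\noindent Under \eqref{eqn:assumption} we have $D_P \neq 0$, since a factor of \eqref{eqn:d} with $a = b$ can only come from a loop. It then makes no difference whether we divide in $\Lambda_P$ or in $R[x_a]_{a \in P}$.

\subsection{Specialization}

Fix a total order $<$ on the $I$-partitions of $\bn$ that refines the product of the dominance orders. Put $m_{ab} = \min(k_a,k_b)$, and define $C_P \in \Lambda_P$ by
\begin{equation}
\label{eqn:c}
C_P = \prod_{i \in I} \ \prod_{\substack{(a,b) \in P_i \times P_i \\ a \neq b}} \ \prod_{c = k_b - m_{ab}+1}^{k_b} (x_b - x_a + c \hbar).
\end{equation}

\begin{lemma}
\label{lem:strings}
Assume \eqref{eqn:assumption}. If $E \in \CS_{\bn}$ and $\Spec_{P'}(E) = 0$ for all $P' > P$, then
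$$
\Spec_P(E) \in C_P D_P \Lambda_P.
$$
\end{lemma}

\begin{proof}
Pick a factor of \eqref{eqn:c} and set $x_a = x_b + c\hbar$. The strings of $b$ and $a$ then consist of the elements $x_b + r\hbar$ with $r$ in the integer intervals $[0,k_b-1]$ and $[c,c+k_a-1]$. As $1 \leq c \leq k_b < c + k_a$, we have an equality of multisets
$$
[0,k_b-1] \sqcup [c,c+k_a-1] = [0,c+k_a-1] \sqcup [c,k_b-1],
$$
where the last interval may be empty. So our substitution factors through $\Spec_{P'}$, where $P'$ is obtained by replacing $k_a,k_b$ with $k_a+c, k_b-c$. Since $k_a + c > \max(k_a,k_b)$, we have $P' > P$. Thus every factor of $C_P$ divides $\Spec_P(E)$.

These factors are primes of the unique factorization domain $R[x_a]_{a \in P}$. No two are associate, because $c > 0$ and $\hbar \neq 0$. None divides $D_P$: a factor of $D_P$ involving two variables of the same color comes from a loop $\alpha$, and $u_\alpha \notin \BZ\hbar$. Hence $C_P$ divides $\Spec_P(E)/D_P$. The quotient is a ratio of invariants, so it lies in $\Lambda_P$.
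\end{proof}

\bigskip

\section{Cohomological Hall algebras}

\noindent We now realize $D_P$ and $C_PD_P$ as Euler classes, and deduce Theorem \ref{thm:main}. Throughout, $\bn$ is fixed, $G = \GL_{\bn} \times T$, and cohomology has integer coefficients. For a representation $U$ of a torus, $\eu(U)$ is the product of its weights. Assumption \eqref{eqn:assumption} is not used before Subsection \ref{sub:image}.

\subsection{Dimensional reduction}

Consider the representation $X = L \oplus A$ of $G$, where
$$
L = \bigoplus_{i \in I} \End(\BC^{n_i}) \qquad \text{and} \qquad A = \bigoplus_{(\alpha : i \to j) \in \Omega} \Hom(\BC^{n_i},\BC^{n_j})
$$
parameterize the loops $\omega_i$ and the arrows $\alpha$. Let
$$
Z = \Big\{ \text{all } \omega_i \text{ are nilpotent, and } \omega_j \alpha = \alpha \omega_i \text{ for all } \alpha : i \to j \Big\} \subset X.
$$
For a closed $G$-stable subset $Y \subset X$, write $\CH(Y) = H_G(X, X \setminus Y)$. The next lemma is well known. We include a proof because we need integer coefficients.

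\begin{lemma}
\label{lem:reduction}
The $\bn$-th summand of \eqref{eqn:coha} is isomorphic to $\CH(Z)$, in such a way that $\iota$ becomes the natural map $\CH(Z) \to H_G(X) = \CV_{\bn}$.
\end{lemma}

\begin{proof}
We work on finite-dimensional approximations of the Borel construction, and all functors are derived. Let $p : \Rep_{\bn}(\tQ) \to X$ be the vector bundle that forgets the arrows $\dalpha$. The function $f = \Tr \tW$ is linear on each fiber, and is identically zero exactly on the fibers over $X_0 = \{\omega_j \alpha = \alpha \omega_i \text{ for all } \alpha\}$.

Recall from \cite[Section 8.6]{KaS} that $\varphi_f \BZ$ is the restriction to $f^{-1}(0)$ of the complex $\CF = \Gamma_{\{\re f \geq 0\}} \BZ$. For a complex that is conic (locally constant on the orbits of positive real scaling of the fibers), $p_*$ equals restriction to the zero section \cite[Proposition 3.7.5]{KaS}. The zero section lies in $f^{-1}(0)$, so $p_*$ takes the two morphisms
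$$
\varphi_f \BZ \to \BZ_{f^{-1}(0)} \qquad \text{and} \qquad \CF \to \BZ
$$
to the same morphism on $X$. Since $\{\re f < 0\}$ is a bundle of open half-spaces over $X \setminus X_0$, that morphism is $\Gamma_{X_0} \BZ_X \to \BZ_X$. Now take sections supported on the locus where the $\omega_i$ are nilpotent, whose intersection with $X_0$ is $Z$.
\end{proof}

\subsection{Jordan blocks}

Given an $I$-partition $P$, decompose $\BC^{n_i} = \bigoplus_{a \in P_i} V_a$, where $V_a$ has basis $v_{a,0},\dots,v_{a,k_a-1}$. Define the Jordan matrix $J = J_P \in L$ by
$$
J v_{a,r} = v_{a,r-1} \quad (r > 0), \qquad J v_{a,0} = 0.
$$
We view $J$ as a point of $Z$ with all $\alpha = 0$. Embed the torus $T_P = (\BC^*)^P \times T$ in $G$, compatibly with the projections to $T$, by giving $v_{a,r}$ the weight $x_a + r\hbar$. As $T$ scales $L$ with weight $\hbar$, the torus $T_P$ fixes $J$. By construction,
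\begin{equation}
\label{eqn:restriction}
\Spec_P \ \text{ is the restriction map } \ H_G(X) \to H_{T_P}(\{J\}) = R[x_a]_{a \in P}.
\end{equation}
A map $V_a \to V_b$ commuting with $J$ is determined by the image of $v_{a,k_a-1}$, which may be any vector killed by $J^{k_a}$. Such vectors are spanned by the $v_{b,s}$ with $0 \leq s < m_{ab}$. So the space $\Hom_J(V_a,V_b)$ of these maps has weights
\begin{equation}
\label{eqn:hom}
x_b - x_a + c \hbar, \qquad 1 \leq c + k_a \leq m_{ab},
\end{equation}
one for each $c$. Let $A_J \subset A$ be the subspace of tuples of arrows commuting with $J$.

\begin{lemma}
\label{lem:weights}
We have $D_P = \eu(A/A_J) \cdot \prod_{a \in P} \hbar^{k_a} k_a!$.
\end{lemma}

\begin{proof}
The weights of $\Hom(V_a,V_b)$ are $x_b - x_a + (s-r)\hbar$ for $0 \leq r < k_a$ and $0 \leq s < k_b$. The number of pairs with $s - r = c$ is
$$
\max(0,\min(m_{ab}, c+k_a, k_b-c)).
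$$
Replacing $c+k_a$ by $c+k_a-1$ turns this number into $\chi_{k_a,k_b}(c)$. The replacement lowers it by one if $1 \leq c+k_a \leq m_{ab}$ (as then $c \leq 0$ and $k_b - c \geq m_{ab}$), and has no effect otherwise. By \eqref{eqn:hom}, the weights of $\Hom(V_a,V_b)/\Hom_J(V_a,V_b)$ are therefore the $x_b - x_a + c\hbar$, taken $\chi_{k_a,k_b}(c)$ times. Shift by $-u_\alpha$ and multiply over $\alpha,a,b$.
\end{proof}

\subsection{Companion matrices}

The following is the key step.

\begin{proposition}
\label{prop:slice}
We have $\iota(\CH(Z)) \subseteq \CS_{\bn}$.
\end{proposition}

\begin{proof}
Fix $P$. Let $U' \subset L$ be spanned by the elementary matrices $v_{a,0} \mapsto v_{a,s}$, for $a \in P$ and $0 \leq s < k_a$. Such a matrix has $T_P$-weight $(s+1)\hbar$, so $\eu(U') = \prod_a \hbar^{k_a} k_a!$. Let $U'' \subset A$ be a $T_P$-stable complement to $A_J$, and put $U = U' \oplus U''$. Then $\eu(U) = D_P$ by Lemma \ref{lem:weights}. We claim that
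\begin{equation}
\label{eqn:one point}
(J + U) \cap Z = \{J\}.
\end{equation}
Indeed, any $\omega \in J + U'$ preserves each $V_a$ and acts on it by a companion matrix, with $\omega^{k_a} v_{a,k_a-1} = \omega v_{a,0}$. If $\omega$ is nilpotent, this vector is zero because $\dim V_a = k_a$, and so $\omega = J$. The arrows then lie in $U'' \cap A_J = 0$, which proves \eqref{eqn:one point}.

A class $E \in \iota(\CH(Z))$ restricts to zero on $X \setminus Z$, and hence on $J + (U \setminus 0)$. By \eqref{eqn:restriction}, $\Spec_P(E)$ thus lies in the kernel of
$$
H_{T_P}(\mathrm{pt}) = H_{T_P}(U) \to H_{T_P}(U \setminus 0).
$$
By the Gysin sequence, this kernel is the ideal generated by $\eu(U) = D_P$.
\end{proof}

\subsection{The strata}

Let $Z_P \subset Z$ be the locus where the loops have Jordan type $P$. It is a $G$-equivariant vector bundle over the orbit $G \cdot J = \GL_{\bn} \cdot J$, with fiber $A_J$. In particular, it is a smooth locally closed subvariety of $X$.

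\begin{proposition}
\label{prop:strata}
Restriction to the point $J$ and the torus $T_P$ is an isomorphism $H_G(Z_P) \cong \Lambda_P$. It sends the Euler class of the normal bundle of $Z_P \subset X$ to $C_P D_P$.
\end{proposition}

\begin{proof}
We have $H_G(Z_P) = H_K(\mathrm{pt})$, where $K \subset G$ is the stabilizer of $J$. The centralizer of $J$ in $\GL_{\bn}$ is the semidirect product of a unipotent group and
$$
M = \prod_{i \in I, \, k \geq 1} \GL_{\mu_{ik}}(\BC), \qquad \mu_{ik} = |\{a \in P_i : k_a = k\}|,
$$
where $M$ mixes the blocks of equal color and size. The subgroup $T \subset T_P$ splits the projection $K \to T$ and commutes with $M$. So $K$ is homotopy equivalent to $M \times T$, which has maximal torus $T_P$. As $M$ is a product of general linear groups, $H_K(\mathrm{pt})$ is the ring of Weyl invariants $\Lambda_P$, even over $\BZ$.

The normal space to $Z_P$ at $J$ is $L/[\mathfrak{gl}_{\bn},J] \oplus A/A_J$. The trace pairing identifies the cokernel of $[-,J]$ on $\Hom(V_a,V_b)$ with the dual of $\Hom_J(V_b,V_a)$. Using \eqref{eqn:hom} and adding the weight $\hbar$ of $L$, we find that $L/[\mathfrak{gl}_{\bn},J]$ has weights
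$$
x_b - x_a + c\hbar, \qquad k_b - m_{ab} < c \leq k_b,
$$
where $(a,b)$ runs over the ordered pairs of parts of the same color. The pairs with $a \neq b$ contribute $C_P$, and those with $a = b$ contribute $\prod_a \hbar^{k_a} k_a!$. We conclude by Lemma \ref{lem:weights}.
\end{proof}

\subsection{The image of $\iota$}
\label{sub:image}

We can now compare the two sides of the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
List the $I$-partitions of $\bn$ as $P^1 < \dots < P^N$. For $0 \leq \ell \leq N$, set
$$
Z_{\leq \ell} = \bigcup_{s \leq \ell} Z_{P^s}, \qquad \CS_{\leq \ell} = \Big\{ E \in \CS_{\bn} : \Spec_{P^s}(E) = 0 \text{ for all } s > \ell \Big\}.
$$
The set $Z_{\leq \ell}$ is closed, since Jordan types can only go down in the dominance order under degeneration. The natural map $\CH(Z_{\leq \ell}) \to \CV_{\bn}$ factors through $\CH(Z)$, so it lands in $\CS_{\bn}$ by Proposition \ref{prop:slice}. As $J_{P^s} \notin Z_{\leq \ell}$ for $s > \ell$, by \eqref{eqn:restriction} it defines a map
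$$
\iota_\ell : \CH(Z_{\leq \ell}) \to \CS_{\leq \ell}.
$$
We show by induction that $\iota_\ell$ is bijective. By Lemma \ref{lem:reduction}, the case $\ell = N$ is the theorem. For $\ell = 0$ both sides vanish, because the specialization with all parts of size $1$ only renames the variables.

Let $\ell \geq 1$ and $P = P^\ell$. The stratum $Z_P$ is a smooth closed subvariety of $X \setminus Z_{\leq \ell-1}$. The Thom isomorphism and Proposition \ref{prop:strata} give
$$
H_G(X \setminus Z_{\leq \ell-1}, X \setminus Z_{\leq \ell}) \cong H_G(Z_P) \cong \Lambda_P,
$$
up to an even shift in degree. This group is concentrated in even degrees, and so is $\CH(Z_{\leq \ell-1}) \cong \CS_{\leq \ell-1}$. The long exact sequence of the triple $(X, X \setminus Z_{\leq \ell-1}, X \setminus Z_{\leq \ell})$ therefore yields the exact top row of the diagram
\begin{equation}
\label{eqn:diagram}
\begin{CD}
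0 @>>> \CH(Z_{\leq \ell-1}) @>>> \CH(Z_{\leq \ell}) @>>> \Lambda_P @>>> 0 \\
@. @VV{\iota_{\ell-1}}V @VV{\iota_\ell}V @VV{\cdot \, C_PD_P}V @. \\
0 @>>> \CS_{\leq \ell-1} @>>> \CS_{\leq \ell} @>{\Spec_P}>> C_PD_P \Lambda_P @>>> 0
\end{CD}
\end{equation}
The bottom row is well defined by Lemma \ref{lem:strings}, and left exact by definition. The left square clearly commutes. The right one commutes by \eqref{eqn:restriction} and Proposition \ref{prop:strata}, because the Thom class restricts on $Z_P$ to the Euler class of the normal bundle.

The right vertical map is bijective, since $C_PD_P$ is a non-zero element of the domain $\Lambda_P$. In particular, the bottom row is also exact on the right. The left vertical map is bijective by induction. By the five lemma, so is $\iota_\ell$.
\end{proof}

\bigskip

\section{The Jordan quiver}

\noindent We end with a small example, which also shows that the condition on loops in \eqref{eqn:assumption} cannot simply be dropped. Let $Q$ have one vertex and one loop with parameter $u$, and take $n = 2$ and $\hbar \neq 0$. For $P = (1,1)$, the subspace $J + U$ of Proposition \ref{prop:slice} consists of the pairs with $\omega$ diagonal and $\alpha = 0$. For $P = (2)$, we may take it to consist of the pairs
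$$
\omega = \begin{pmatrix} * & 1 \\ * & 0 \end{pmatrix}, \qquad \alpha = \begin{pmatrix} * & 0 \\ * & 0 \end{pmatrix}.
$$
The four free entries have weights $\hbar, 2\hbar, -u, \hbar - u$. Accordingly, a symmetric polynomial $E(z_1,z_2)$ lies in $\CS_2$ if and only if
$$
\hbar^2 \mid E \qquad \text{and} \qquad 2\hbar^2 u (u - \hbar) \mid E(x,x+\hbar).
$$

\medskip

\noindent Now suppose that $u \in \{0,\hbar\}$. By Proposition \ref{prop:slice}, every $E \in \iota(\CH(Z))$ is divisible by $\hbar^2$ and vanishes at $z_2 = z_1 \pm \hbar$. It is therefore a multiple of $\hbar^2(\hbar^2 - (z_1-z_2)^2)$, the class of the linear subspace $Z_{\leq 1} = \{\omega = 0\}$. So $\CH(Z)$ and $\CH(Z_{\leq 1})$ have the same image in $\CV_2$. On the other hand, the top row of \eqref{eqn:diagram} is still exact by parity, and gives $\CH(Z)/\CH(Z_{\leq 1}) \cong R[x] \neq 0$. Thus $\iota$ is not injective.

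\bigskip

\end{document}
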